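\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ycal}{\mathcal{Y}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothable irregular toric Calabi--Yau cones]{An elementary proof of irregularity for a family of smoothable toric Calabi--Yau cones}
\author{Claude}
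\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon and Nghiem showed that the toric Calabi--Yau cones of Cho--Futaki--Ono have affine smoothings carrying asymptotically conical Calabi--Yau metrics, and that infinitely many of these cones are irregular. Their proof of irregularity rests on a resultant found by computer. We give a short proof that can be checked by hand. If the Reeb field were rational, then a certain ratio of its coordinates would be a half-integer, but this ratio lies strictly between two consecutive half-integers. The argument also removes their congruence condition: every pentagon in the family defines an irregular cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A complete Calabi--Yau manifold is \emph{asymptotically conical} (AC) if, outside a compact set, its Calabi--Yau structure converges with all derivatives and at a polynomial rate to that of a cone with smooth link. The cone is then its tangent cone at infinity. It is called \emph{irregular} if the flow of its Reeb field is dense in a torus of rank at least two. Conlon and Hein built an AC Calabi--Yau metric on a smoothing of one irregular cone in \cite{CH15}. They later classified all AC Calabi--Yau manifolds and asked for further examples of this kind \cite[Section 1.4]{CH24}. Conlon and Nghiem \cite{CN} found infinitely many.

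\subsection{Main results}
A convex lattice polygon whose edges are primitive is called a \emph{toric diagram}. It determines a three-dimensional toric Calabi--Yau cone with smooth link. For integers $r,s\geq1$, Cho, Futaki and Ono \cite{CFO08} introduced the toric diagram $\Pcal^{r,s}$ with the $2r+3$ vertices
\[
\Bigl(k,\tfrac{k(k+1)}2\Bigr),\qquad
\Bigl(r+1-k,\ \tfrac{(r+1)(r+2)}2+s-\tfrac{k(k+1)}2\Bigr)\qquad(0\leq k\leq r),
\qquad\text{and}\qquad(0,1).
\]
We denote its cone by $C_0^{r,s}$. The pentagons $\Pcal^{1,s}$ also appear in the physics literature, as the diagrams $X^{s+1,1}$ of Hanany--Kazakopoulos--Wecht \cite{HKW}.

\begin{mtheorem}[Smoothable irregular cones]\label{thmA}
Let $r,s\geq1$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The reduced versal base of $C_0^{r,s}$ has an irreducible component $B^{r,s}\simeq\C^r$ over which Altmann's versal family is an affine smoothing of $C_0^{r,s}$.
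\item Every smooth fiber over $B^{r,s}$ carries, in each K\"ahler class, an AC Calabi--Yau metric whose tangent cone at infinity is $C_0^{r,s}$.
\item The cone $C_0^{1,s}$ is irregular for every $s\geq1$.
\end{enumerate}
\end{mtheorem}

This is \cite[Theorem A]{CN}, except that (c) is proved there only for $s\equiv2\pmod5$. As in \cite{CN}, nothing is claimed about irregularity when $r\geq2$.

The difficult part is (c). By Martelli--Sparks--Yau \cite{MSY06}, the Reeb field is a critical point of a rational function of two variables, and one must show that this point is irrational. In \cite[Proposition 5.5]{CN}, the only earlier proof that we know of, one variable is eliminated with Mathematica. The extraneous factors of the resultant are then excluded, and what remains is a polynomial of degree eight, with coefficients of degree up to five in $s$, which is reduced modulo $5$.

We do not eliminate anything. In coordinates given by the edges of the pentagon, the volume is a sum of three terms and the two critical point equations are short. Let $a$ be the suitably normalized ratio of the distances from the critical point to the two parallel edges. For $s\geq2$, the equations have two consequences:
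\begin{itemize}
\item comparing real sizes gives $s-\frac12<a<s$;
\item if the critical point is rational, comparing $\ell$-adic sizes gives $2a\in\Z$.
\end{itemize}
These are incompatible. The same classical principle shows that the cones $Y^{p,1}$ of Gauntlett--Martelli--Sparks--Waldram \cite{GMSW} are irregular for $p\geq2$, since $4p^2-3$ lies between consecutive squares.

For (a) and (b), we use the Minkowski decomposition found in \cite{CN} and, as there, the general theorems of Altmann \cite{Alt97} and Conlon--Hein \cite{CH24}. The smoothness of the fibers is read off from toric charts, so the theory of $T$-varieties is not needed. The same lemma yields the second theorem of \cite{CN}, which we include for completeness. For coprime $p>q>0$, let $\Ycal^{p,q}$ be the quadrilateral with vertices $(0,0)$, $(1,0)$, $(p,p)$, $(p-q-1,p-q)$.

\begin{mtheorem}[{\cite[Theorem B]{CN}}]\label{thmB}
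Let $\Lcal$ be a lattice segment and let $\Qcal=\Ycal^{p,q}+\Lcal$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Qcal$ is a toric diagram exactly when $\Lcal$ is primitive and parallel to no edge of $\Ycal^{p,q}$.
\item Suppose that this holds. Then the lattice decomposition $\Ycal^{p,q}+\Lcal$ is maximal. It gives a one-dimensional component of the reduced versal base, with affine toric total space and singular general fiber. Moreover, $\Qcal$ is a sum of two lattice triangles exactly when, up to translation,
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $q=1$ and $\Lcal=\Conv\{(0,0),(1,1)\}$, or
\item $p-q$ is odd and $\Lcal=\Conv\{(0,0),(q-p+2,q-p)\}$.
\end{enumerate}
Such a sum is maximal and gives another one-dimensional component. In case \textnormal{(i)}, both triangles are unimodular, the general fiber is smooth, and each smooth fiber carries, in each K\"ahler class, an AC Calabi--Yau metric asymptotic to the cone of $\Qcal$. In case \textnormal{(ii)}, the general fiber is singular.
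\end{enumerate}
\end{mtheorem}

\subsection{Outline of paper}
Section \ref{s:cones} fixes notation and states the volume minimization principle. Section \ref{s:def} concerns Altmann's families and the metrics on their fibers; its results are known. Theorem \ref{thmA} is proved in Section \ref{s:A} and Theorem \ref{thmB} in Section \ref{s:B}. The new argument occupies Sections \ref{s:reeb} and \ref{s:irr}, and uses only Section \ref{s:cones}.

\section{Toric Calabi--Yau cones}\label{s:cones}

Let $\Pcal\subset\R^2$ be a toric diagram. Put $\Ccal=\Cone(\Pcal\times\{1\})\subset\R^3$, write $\Ccal^*$ for the dual cone, and let $C_0=\operatorname{Spec}\C[\Ccal^*\cap\Z^3]$. This threefold is Gorenstein and is smooth away from its apex. We identify $\R^3$ with the Lie algebra of the compact torus acting on $C_0$, and denote its coordinates by $(x,y,z)$. For $\xi$ in the interior of $\Ccal$, let $\Vol(\xi)$ be the Euclidean volume of $\{m\in\Ccal^*\mid m(\xi)\leq1\}$. The function $\Vol$ is homogeneous of degree $-3$.

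\begin{theorem}[{\cite[Theorem 1.2]{FOW}, \cite[Section 3]{MSY06}}]\label{t:vol}
The variety $C_0$ carries a toric Calabi--Yau cone metric. Its Reeb field is the unique minimizer of $\Vol$ on $\operatorname{int}(\Ccal)\cap\{z=3\}$.
\end{theorem}

This cone is irregular if and only if no positive multiple of the Reeb field lies in $\Z^3$.

To compute $\Vol$, one divides $\Ccal^*$ into simplicial cones. A cone with generators $m_1,m_2,m_3$ contributes the tetrahedron with vertices $0$ and $m_i/m_i(\xi)$, whose volume is
\begin{equation}\label{e:tet}
\frac{|\det(m_1,m_2,m_3)|}{6\,m_1(\xi)\,m_2(\xi)\,m_3(\xi)}.
\end{equation}

\section{Deformations of toric Calabi--Yau cones}\label{s:def}

We describe Altmann's families in Section \ref{s:alt}, decide which of them are smoothings in Section \ref{s:smooth}, and put metrics on their smooth fibers in Section \ref{s:metrics}.

\subsection{Minkowski decompositions}\label{s:alt}
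Orient the edges of every polygon counterclockwise, and regard a segment as having two opposite edges. The edges of a Minkowski sum are those of the summands, with edges that point in the same direction added together. Since the edges of a toric diagram $\Pcal$ are primitive, its decompositions $\Pcal=\Pcal_0+\dots+\Pcal_m$ into lattice segments and polygons correspond, up to translation, to the partitions of its edges into blocks with sum zero \cite[(2.5)]{Alt97}. A decomposition is \emph{maximal} if its partition cannot be refined. A block of two or three edges can never be split.

Given a decomposition, let $e_0,\dots,e_m$ be the standard basis of $\Z^{m+1}$, and let $X$ be the affine toric variety of the cone
\[
\widetilde\Ccal=\Cone\Bigl(\bigcup_{k=0}^m\Pcal_k\times\{e_k\}\Bigr)\subset\R^2\oplus\R^{m+1}.
\]
The coordinates of $\R^{m+1}$ define monomials $t_0,\dots,t_m$ on $X$, and hence a map
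\[
\pi=[t_0,\dots,t_m]\colon X\longrightarrow B:=\C^{m+1}/\C(1,\dots,1)\simeq\C^m.
\]

\begin{theorem}[{\cite[(2.5), (7.2), (8.1)]{Alt97}}]\label{t:alt}
The irreducible components of the reduced versal base of $C_0$ correspond bijectively to the maximal decompositions of $\Pcal$. For each of these, the component is $B$ and the versal family restricts to the flat family $\pi$. The central fiber is $C_0$, embedded by the toric morphism associated with $\iota(x,y,z)=(x,y;z,\dots,z)$.
\end{theorem}

From now on, the decomposition is assumed to be maximal.

\subsection{Smoothing components}\label{s:smooth}
The following criterion is a case of \cite[Corollary 2.12]{IV12}; see also \cite[Section 2.2]{CHP}. The direct proof is a standard toric argument.

\begin{lemma}\label{l:smooth}
Let $\tau_0,\dots,\tau_m\in\C$ be distinct. The fiber $V=\pi^{-1}([\tau_0,\dots,\tau_m])$ is smooth if and only if each $\Pcal_k$ is a primitive segment or a unimodular triangle.
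\end{lemma}

\begin{proof}
The equations of $V$ are $t_j-t_k=\tau_j-\tau_k$. Thus at most one $t_k$ vanishes at any point of $V$, and $V$ is covered by the open sets $U_k=\{t_j\neq0\text{ for all }j\neq k\}$. The set $U_k$ is the toric chart of the face $\Cone(\Pcal_k\times\{e_k\})$. Therefore $U_k=Y_k\times(\C^*)^m$, where $Y_k$ is the toric threefold of $\Cone(\Pcal_k\times\{1\})\subset\R^3$, the monomial $t_k$ is a function on $Y_k$, and the other $t_j$ are the coordinates of $(\C^*)^m$.

Solving the equations for these $t_j$ identifies $V\cap U_k$ with the open subset of $Y_k$ on which $t_k\neq\tau_k-\tau_j$ for all $j\neq k$. This subset contains the toric boundary $\{t_k=0\}$, and so contains every singular point of $Y_k$. Hence $V$ is smooth if and only if every $Y_k$ is. Finally, $Y_k$ is smooth if and only if the vertices of $\Pcal_k\times\{1\}$ form part of a basis of $\Z^3$.
\end{proof}

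\subsection{Calabi--Yau metrics}\label{s:metrics}
We need the following special case of the existence theorem of Conlon--Hein.

\begin{theorem}[{\cite[Definition 1.7 and Theorem A]{CH24}}]\label{t:CH}
Let $C_0$ be a Calabi--Yau cone with Reeb field $\xi$, and let $\mathbb T$ be the compact torus generated by $\xi$. Let $W$ be an irreducible affine variety and $f\colon W\to\C$ a regular function with $f^{-1}(0)\simeq C_0$, all of whose other fibers are isomorphic to a smooth variety $V$. Suppose that there are $\xi_i\to\xi$ in $\operatorname{Lie}(\mathbb T)$ and $c_i>0$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $-J(c_i\xi_i)$ generates an effective algebraic $\C^*$-action on $C_0$;
\item this action extends algebraically to $W$, and every orbit in $W$ tends to the apex of $C_0$ as the parameter tends to $0$;
\item $f$ is homogeneous of weight $\mu_i$ for this action, and $\inf_i\mu_i/c_i>0$.
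\end{enumerate}
Then each K\"ahler class on $V$ contains an AC Calabi--Yau metric with asymptotic cone $C_0$.
\end{theorem}

Conlon and Hein apply this to toric cones in \cite[Theorem 4.3]{CH24}. We check the hypotheses for the reader's convenience.

\begin{prop}\label{p:metric}
If $\tau\in B\setminus\{0\}$ and $V=\pi^{-1}(\tau)$ is smooth, then each K\"ahler class on $V$ contains an AC Calabi--Yau metric with asymptotic cone $C_0$.
\end{prop}

\begin{proof}
Let $W=\pi^{-1}(\C\tau)$, and define the flat map $f\colon W\to\C$ by $\pi=f\tau$. The torus of $C_0$ acts on $X$ through $\iota$, and every $t_k$ has weight $z$. So this torus preserves $W$, the function $f$ has weight $z$, and the fibers of $f$ over $\C^*$ are all isomorphic to $V$.

Choose rational vectors $\xi_i\to\xi$ in $\operatorname{Lie}(\mathbb T)\cap\operatorname{int}(\Ccal)$, and $c_i>0$ such that $c_i\xi_i$ is primitive in $\Z^3$. Then (i) holds. An interior point of $\Pcal$ is a sum of relative interior points of the $\Pcal_k$, so $\iota(\xi_i)$ is interior to $\widetilde\Ccal$. This gives (ii). For (iii), we have $\mu_i/c_i=z(\xi_i)>0$ and $z(\xi_i)\to3$. Lastly, $\C[W]$ is positively graded by (ii), and $f$ is a nonzerodivisor of positive degree such that $\C[W]/(f)=\C[C_0]$ is a domain. Hence $\C[W]$ is a domain, and Theorem \ref{t:CH} applies.
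\end{proof}

\section{Theorem \ref{thmA}}\label{s:A}

Parts (a) and (b) are proved in Section \ref{s:mink}. We derive the equations for the Reeb field in Section \ref{s:reeb}, and deduce (c) from them in Section \ref{s:irr}.

\subsection{Minkowski decomposition}\label{s:mink}
The edges of $\Pcal^{r,s}$ fall into the $r+1$ blocks
\[
\{(1,k),(-1,-k)\}\quad(1\leq k\leq r),\qquad\{(1,r+s+1),(-1,-r-s),(0,-1)\}.
\]
Each block has sum zero. As observed in \cite{CN}, they define a maximal decomposition of $\Pcal^{r,s}$ into $r$ primitive segments and one unimodular triangle. Theorem \ref{t:alt} provides the component $B^{r,s}\simeq\C^r$. By Lemma \ref{l:smooth}, the fibers are smooth over the complement of the hyperplanes $\tau_j=\tau_k$. This proves (a), and (b) follows from Proposition \ref{p:metric}.

\subsection{The Reeb field as a critical point}\label{s:reeb}
The vertices of $\Pcal^{1,s}$ are $(0,0)$, $(1,1)$, $(2,s+3)$, $(1,s+2)$, $(0,1)$. Its five edges, placed at height $z=1$ and taken in this order, are cut out by the linear forms
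\begin{gather*}
a=\frac{y-x}{s+1},\qquad v=\frac{y-(s+2)x}{s+1}+z,\qquad w=\frac{x-y+(s+1)z}{s(s+1)},\\
u=\frac{(s+1)x-y+z}{s},\qquad b=x.
\end{gather*}
These forms are positive in the interior of $\Ccal$, and they generate $\Ccal^*$. We use $(a,u,w)$ as coordinates on $\R^3$. Then
\begin{equation}\label{e:forms}
v=a+(s+1)w-u,\qquad b=a+u-w,\qquad z=a+sw.
\end{equation}

\begin{lemma}\label{l:crit}
Rescale the Reeb field of $C_0^{1,s}$ so that $w=1$. The values of $a,b,u,v$ at this vector are positive and satisfy
\begin{gather}
u+v=a+s+1,\qquad b-u=a-1,\label{e:lin}\\
\frac{u^2}{v^2}=1+\frac{b+u}{b^2},\label{e:one}\\
(s-a)\,\frac{u+v}{v}=\frac au+\frac a{ub}-\frac sb-\frac{sa}{b^2}.\label{e:two}
\end{gather}
\end{lemma}

\begin{proof}
The relations \eqref{e:lin} restate \eqref{e:forms}. Divide $\Ccal^*$ into the cones spanned by $(a,v,w)$, $(a,w,u)$ and $(a,u,b)$. By \eqref{e:forms}, each triple has determinant $\pm1$ in the basis $(a,u,w)$. So by \eqref{e:tet}, $\Vol$ is a constant multiple of $G/a$, where
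\[
G=\frac1{vw}+\frac1{uw}+\frac1{ub}.
\]
The derivations $D_1=\partial_u$ and $D_2=-s\,\partial_a+\partial_u+\partial_w$ annihilate $z$, and
\[
D_1(a,v,w,u,b)=(0,-1,0,1,1),\qquad D_2(a,v,w,u,b)=(-s,0,1,1,-s).
\]
By Theorem \ref{t:vol} and homogeneity, $D_1(G/a)$ and $D_2(G/a)$ vanish along the ray of the Reeb field. Thus $D_1G=0$ and $sG=-aD_2G$ there. At $w=1$, these equations read
\begin{gather*}
\frac1{v^2}=\frac1{u^2}+\frac1{u^2b}+\frac1{ub^2},\\
s\Bigl(\frac1v+\frac1u+\frac1{ub}\Bigr)=a\Bigl(\frac1v+\frac1u+\frac1{u^2}+\frac1{u^2b}-\frac s{ub^2}\Bigr).
\end{gather*}
Multiplying the first by $u^2$ and the second by $u$ gives \eqref{e:one} and \eqref{e:two}.
\end{proof}

\subsection{Irregularity}\label{s:irr}
In this section, $a,b,u,v$ denote the numbers of Lemma \ref{l:crit}. We first locate $a$ on the real line.

\begin{lemma}\label{l:real}
If $s=1$, then $a=1$. If $s\geq2$, then $s-\frac12<a<s$.
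\end{lemma}

\begin{proof}
Add $(s-a)\bigl(\frac1b+\frac a{b^2}\bigr)$ to both sides of \eqref{e:two}. Since $b+1=a+u$, the right-hand side becomes
\[
\frac{a(b+1)}{ub}-\frac ab-\frac{a^2}{b^2}=\frac{a^2}{ub}-\frac{a^2}{b^2}=\frac{a^2(b-u)}{ub^2}.
\]
Therefore
\begin{equation}\label{e:three}
(s-a)\Bigl(1+\frac uv+\frac1b+\frac a{b^2}\Bigr)=\frac{a^2}{b^2}\cdot\frac{a-1}u.
\end{equation}
So $s-a$ and $a-1$ are both positive, both zero, or both negative. Their sum is $s-1$. Hence $a=1$ if $s=1$, and $1<a<s$ if $s\geq2$.

Let $s\geq2$. By \eqref{e:one}, we have $u>v$, so the second factor on the left of \eqref{e:three} exceeds $2$. Moreover $2u>u+v=a+s+1>2a$, so $b>u>a$ and the right-hand side of \eqref{e:three} is less than $1$. Thus $s-a<\frac12$.
\end{proof}

Next we bound the denominator of $a$.

\begin{lemma}\label{l:adic}
If $a,b,u,v$ are rational, then $2a\in\Z$.
\end{lemma}

\begin{proof}
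Fix a prime $\ell$ and write $|\cdot|$ for the $\ell$-adic absolute value. We must show that $|2a|\leq1$, so we may assume that $|a|>1$. By \eqref{e:lin}, we then have $|s-a|=|u+v|=|b-u|=|a|$, and \eqref{e:two} yields
\begin{equation}\label{e:max}
\frac{|a|^2}{|v|}\leq\max\Bigl\{\frac{|a|}{|u|},\ \frac{|a|}{|u||b|},\ \frac1{|b|},\ \frac{|a|}{|b|^2}\Bigr\}.
\end{equation}

Suppose that $|b|\geq|u|$. Then $|b|\geq|b-u|>1$, so $|(b+u)/b^2|<1$ and \eqref{e:one} gives $|u|=|v|$. The maximum in \eqref{e:max} is its first entry $|a|/|u|=|a|/|v|$. This contradicts $|a|>1$.

Hence $|b|<|u|$. It follows that $|u|=|b-u|=|a|$ and $|v|\leq\max\{|u+v|,|u|\}=|a|$. The left-hand side of \eqref{e:max} is now at least $|a|>1$. On the right, the first entry equals $1$, and the next two equal $1/|b|<|a|/|b|^2$. So the maximum is the last entry, and
\begin{equation}\label{e:chain}
\frac{|a|}{|b|^2}\geq\frac{|a|^2}{|v|}\geq|a|>1.
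\end{equation}
In particular, $|b|\leq1$. Also $|(b+u)/b^2|=|a|/|b|^2>1$, so \eqref{e:one} gives $|a|^2/|v|^2=|a|/|b|^2$. Comparing with the first inequality of \eqref{e:chain}, we obtain $|v|\leq1$. Adding the two relations \eqref{e:lin} shows that $2a=v+b-s$, and therefore $|2a|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}\textnormal{(c)}]
The five linear forms have rational coefficients. So if a positive multiple of the Reeb field were in $\Z^3$, then $a,b,u,v$ would be rational. For $s\geq2$, Lemmas \ref{l:real} and \ref{l:adic} would then make $2a$ an integer strictly between $2s-1$ and $2s$, which is absurd.

For $s=1$, we have $a=1$, so $b=u$ and $v=3-u$. Equation \eqref{e:one} becomes $u^3=(u+2)(3-u)^2$, that is, $4u^2+3u-18=0$. Hence $u=\frac38(\sqrt{33}-1)$ is irrational.
\end{proof}

\begin{example}
The case $s=1$ is the cone over the blowup of $\mathbb P^2$ at two points, where the appearance of $\sqrt{33}$ goes back to \cite{MSY06}. For $s=2$, the numerical minimizer in \cite[Section 5.3]{CN} is $(2.78803,7.24466,3)$ in our coordinates. This gives $(a,b,u,v)\approx(1.9618,3.6819,2.7201,2.2418)$. Both sides of \eqref{e:one} are then about $1.472$, and both sides of \eqref{e:three} are about $0.100$.
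\end{example}

\section{Theorem \ref{thmB}}\label{s:B}

Here we follow the edge count of \cite{CN}. The edges of $\Ycal^{p,q}$ are the primitive vectors
\[
d_1=(1,0),\qquad d_2=(p-1,p),\qquad d_3=(-q-1,-q),\qquad d_4=(q-p+1,q-p).
\]
Let $\pm d$ be the edges of $\Lcal$. The edges of $\Qcal$ are all primitive if and only if $d$ is primitive and neither of $\pm d$ gets added to some $d_j$. This is (a).

For (b), note that the three vectors
\[
d_1+d_2=(p,p),\qquad d_1+d_3=(-q,-q),\qquad d_1+d_4=(q-p+2,q-p)
\]
are nonzero. So the block $\{d_1,d_2,d_3,d_4\}$ cannot be split, and the decomposition $\Ycal^{p,q}+\Lcal$ is maximal. Its component and total space are given by Theorem \ref{t:alt}, and its general fiber is singular by Lemma \ref{l:smooth}.

A decomposition into two triangles is a partition of the six edges into two triples with sum zero, and is automatically maximal. The edges $d$ and $-d$ cannot lie in the same triple. So such a partition exists if and only if $d=\pm(d_1+d_j)$ for some $j\in\{2,3,4\}$. The vector $d_1+d_2$ is never primitive, $d_1+d_3$ is primitive only for $q=1$, and $d_1+d_4$ is primitive only for odd $p-q$. These are the cases (i) and (ii).

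In case (i), the triangles have normalized areas $|\det(d_1,d_3)|=|\det(d_2,d_4)|=q=1$. In case (ii), one of them has normalized area $|\det(d_2,d_3)|=p+q>1$. The remaining assertions follow from Theorem \ref{t:alt}, Lemma \ref{l:smooth} and Proposition \ref{p:metric}. \qed

\begin{thebibliography}{GMSW04}

\bibitem[Alt97]{Alt97}
K.~Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. \textbf{128} (1997), 443--479.

\bibitem[CFO08]{CFO08}
K.~Cho, A.~Futaki, and H.~Ono, \emph{Uniqueness and examples of compact toric Sasaki--Einstein metrics}, Comm. Math. Phys. \textbf{277} (2008), 439--458.

\bibitem[CH15]{CH15}
R.~J. Conlon and H.-J. Hein, \emph{Asymptotically conical Calabi--Yau metrics on quasi-projective varieties}, Geom. Funct. Anal. \textbf{25} (2015), 517--552.

\bibitem[CH24]{CH24}
R.~J. Conlon and H.-J. Hein, \emph{Classification of asymptotically conical Calabi--Yau manifolds}, Duke Math. J. \textbf{173} (2024), 947--1015.

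\bibitem[CN25]{CN}
R.~J. Conlon and T.-T. Nghiem, \emph{Examples of complete Calabi--Yau metrics on affine smoothings of irregular toric Calabi--Yau cones}, arXiv:2506.14118.

\bibitem[CHP24]{CHP}
A.~Corti, P.~Hacking, and A.~Petracci, \emph{Smoothing Gorenstein toric Fano 3-folds}, arXiv:2412.06500.

\bibitem[FOW09]{FOW}
A.~Futaki, H.~Ono, and G.~Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki--Einstein manifolds}, J. Differential Geom. \textbf{83} (2009), 585--635.

\bibitem[GMSW04]{GMSW}
J.~P. Gauntlett, D.~Martelli, J.~Sparks, and D.~Waldram, \emph{Sasaki--Einstein metrics on $S^2\times S^3$}, Adv. Theor. Math. Phys. \textbf{8} (2004), 711--734.

\bibitem[HKW05]{HKW}
A.~Hanany, P.~Kazakopoulos, and B.~Wecht, \emph{A new infinite class of quiver gauge theories}, J. High Energy Phys. (2005), no.~8, 054.

\bibitem[IV12]{IV12}
N.~O. Ilten and R.~Vollmert, \emph{Deformations of rational $T$-varieties}, J. Algebraic Geom. \textbf{21} (2012), 531--562.

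\bibitem[MSY06]{MSY06}
D.~Martelli, J.~Sparks, and S.-T. Yau, \emph{The geometric dual of $a$-maximisation for toric Sasaki--Einstein manifolds}, Comm. Math. Phys. \textbf{268} (2006), 39--65.

\end{thebibliography}

\end{document}
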